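\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal size of long-wave perturbations]{The optimal size of long-wave perturbations for a complex Ginzburg-Landau equation with low dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of wavelength $\eps^{-1}$ of a constant state for the Gross-Pitaevskii equation on $\R^N$ with a dissipation of strength $\kappa$. We prove that the solution never vanishes, and that the perturbation stays bounded in Sobolev norm, if its amplitude is small compared with $\min(1,(\kappa/\eps)^{\sigma_N})$. Here $\sigma_1=1$, $\sigma_2=3/4$ and $\sigma_N=1/2$ for $N\ge3$, and the square root of a logarithm is lost when $N=3$. This enlarges the data allowed by a theorem of Miot by a factor of order at least $\eps^{-1/2}$. We also prove that these exponents are optimal in every dimension.
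\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex Ginzburg-Landau equation
\begin{equation}\tag{C}\label{C}
\dt\Psi=(\kappa+i)\big[\Delta\Psi+\Psi(1-|\Psi|^2)\big]\quad\text{on }\R_+\times\R^N,
\end{equation}
where $N\ge1$ and $0<\kappa\le1$. Following Miot \cite{Mi}, we fix $0<\eps\le1$ and look at solutions of the form
\begin{equation}\label{regime}
\Psi(t,x)=\Big(1+\frac{\eps}{\sqrt2}\,a(\eps t,\eps x)\Big)^{1/2}\exp\big(i\varphi(\eps t,\eps x)\big),\qquad u=2\nabla\varphi .
\end{equation}
To leading order, $(a,u)$ obeys a wave equation with speed $\sqrt2$ and damping $2\nu$, where
$$\nu=\kappa/\eps .$$
We measure the perturbation with the norm
$$\|(a,u)\|_{s,\eps}=\|(a,u)\|_{H^s}+\eps\|a\|_{H^{s+1}} .$$

The main theorem of \cite{Mi} assumes that $s>1+N/2$ is an integer, that $\kappa\le\kappa_0(s,N)$ and that
\begin{equation}\label{old}
M_1:=\|(a^0,u^0)\|_{s,\eps}+\|\varphi^0\|_{L^2}\le c(s,N)\min(\nu,\kappa^{-1},\eps^{-1}).
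\end{equation}
It asserts that $\Psi$ then stays away from zero, and that $\|(a,u)(t)\|_{s,\eps}\le K(s,N)M_1$ for all $t\ge0$. Our purpose is to find the largest right-hand side in \eqref{old} for which this remains true. Set
$$\sigma_1=1,\qquad\sigma_2=\frac34,\qquad\sigma_N=\frac12\quad(N\ge3),$$
and
$$\Theta(\nu)=\begin{cases}1&\text{if }\nu\ge1,\\ \nu^{\sigma_N}&\text{if $\nu<1$ and }N\ne3,\\ \nu^{1/2}\big(\log(e/\nu)\big)^{-1/2}&\text{if $\nu<1$ and }N=3.\end{cases}$$

Our first result is a sufficient condition.

\begin{thm}\label{T1}
Let $s>1+N/2$ be a real number. There are $K_1,K_2>0$, depending only on $s$ and $N$, such that the following holds for all $\kappa,\eps\in(0,1]$. Let $a^0\in H^{s+1}$ and $\varphi^0\in L^2_{\rm loc}$, with $u^0=2\nabla\varphi^0\in H^s$, and assume that
\begin{equation}\label{new}
M_0:=\|(a^0,u^0)\|_{s,\eps}\le\frac{\Theta(\nu)}{K_1\,\eps}.
\end{equation}
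Then the corresponding solution of \eqref{C} is global and has the form \eqref{regime}, with $(a,u)\in C(\R_+,H^{s+1}\times H^s)$. For all $t\ge0$,
$$\|(a,u)(t)\|_{s,\eps}\le K_2M_0\qquad\text{and}\qquad\big\||\Psi(t)|^2-1\big\|_\infty<\frac12 .$$
\end{thm}

\begin{remark}\rm
Up to constants, \eqref{new} improves on \eqref{old} by a factor at least $\eps^{-1}$ if $\kappa\le\eps$, and at least $\eps^{-1/2}$ in all cases. When $\kappa$ and $\eps$ are comparable, data of size $c/\eps$ are allowed instead of data of size $c$. The assumptions $s\in\mathbb N$, $\kappa\le\kappa_0$ and $\varphi^0\in L^2$ are removed.
\end{remark}

\begin{remark}\rm
For a profile $(a^0,u^0)$ independent of $\eps$, condition \eqref{old} requires $\kappa\gtrsim\eps$. Condition \eqref{new} only requires $\kappa\gtrsim\eps^2$, $\eps^{7/3}$, $\eps^3\log(e/\eps)$ and $\eps^3$ for $N=1$, $N=2$, $N=3$ and $N\ge4$ respectively.
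\end{remark}

If $\nu$ is bounded below, \eqref{new} is optimal up to a constant, because a datum of size $C/\eps$ can already vanish somewhere. Our second result treats small $\nu$.

\begin{thm}\label{T2}
Let $s>1+N/2$ and $K\ge1$. There are $B,\nu_0>0$, depending only on $K$, $s$ and $N$, such that the following holds. Let $\nu\le\nu_0$, and assume that
\begin{itemize}
\item either $N\le3$ and $\kappa\ge\eps^3$,
\item or $N\ge4$ and $\eps\le\eps_0$, for some $\eps_0=\eps_0(\nu,K,s,N)>0$.
\end{itemize}
Then there are a datum $(a^0,\varphi^0)\in H^\infty\times H^\infty$ with
$$M_1=\|(a^0,u^0)\|_{s,\eps}+\|\varphi^0\|_{L^2}\le B\,\frac{\nu^{\sigma_N}}{\eps}$$
and a time $t\le1/\nu$ such that the solution has the form \eqref{regime} up to that time and $\|(a,u)(t)\|_{s,\eps}>KM_1$.
\end{thm}

Thus, for $N\ne3$, $\Theta$ is up to a constant the largest function of $\nu$ for which Theorem~\ref{T1} holds. For $N\le3$ the obstruction is the steepening of a sound beam. That mechanism weakens as the dimension grows, and for $N\ge4$ we use a different one. A sound wave carries a potential along a supersonic curve, and this potential accelerates a wave packet of frequency $\eps^{-1}$.

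\begin{remark}\rm
Three points are not settled here. For $N=3$, the two theorems are a factor $(\log(e/\nu))^{1/2}$ apart; this factor comes from the failure of the endpoint Strichartz estimate \cite{MS}. No optimality is claimed for pairs $(\kappa,\eps)$ outside the ranges in Theorem~\ref{T2}. Finally, Theorem~\ref{T2} shows that the uniform bound fails, not that a zero appears.
\end{remark}

We know of no earlier improvement of \eqref{old}. For $\kappa=0$, the regime \eqref{regime} was studied by B\'ethuel, Danchin and Smets \cite{BDS}. For $s>2+N/2$ they used Strichartz estimates to bound the lifespan from below. Their bounds involve the powers $4/3$, $2^-$ and $2$ of the inverse amplitude for $N=2$, $N=3$ and $N\ge4$. Roughly speaking, \eqref{new} asks that such a lifespan exceed the damping time $1/\nu$. Kurabe, Takada and Yoshizawa \cite{KTY} recently proved lower bounds of this type for Euler-Korteweg systems. The global results of \cite{GNT,AH} also concern the undamped problem, with smallness measured in norms that are not rescaled by $\eps$.

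Several tools are borrowed. The complex velocity and the weighted energy come from \cite{BDS,Mi}, and their use for differences is a form of the modulated energy method \cite{LZ}. Dyadic Lyapunov functionals, with a separate treatment of the overdamped frequencies, are standard for partially dissipative systems; see Crin-Barat and Danchin \cite{CBD}. Splitting time according to frequency goes back to \cite{BC,KT}. The example for $N\le3$ has the geometry of Knapp's example. The one for $N\ge4$ is reminiscent of particle acceleration by plasma waves \cite{TD}, and its proof uses Wa\.zewski's shooting argument and geometric optics.

\section{General strategy}

We use the slow variables, so that $\psi(t,x)=\Psi(t/\eps,x/\eps)$. As long as $\psi$ has no zero, we write
$$\psi=e^w,\qquad w=\ell+\frac{i\phi}{\eps},\qquad n=1+b=e^{2\ell},\qquad z=r+iv=\eps\nabla w,\qquad V=(b,z).$$
Thus $b=\eps a/\sqrt2$, $\phi=\eps\varphi$, $v=\nabla\phi=\eps u/2$ and $r=\eps\nabla\ell$. With $\langle z,\zeta\rangle=\sum z_k\zeta_k$, equation \eqref{C} reads
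\begin{equation}\label{eqw}
\eps\dt w=(\kappa+i)F,\qquad F=\eps\dv z+\langle z,z\rangle-b .
\end{equation}
We have the identities
\begin{equation}\label{id}
\eps\nabla b=2nr=2r+2br,\qquad \im F=\eps n^{-1}\dv(nv).
\end{equation}
Since $z$ is a gradient, it follows that
\begin{equation}\label{sys}
\begin{cases}\dt b+2\dv(nv)=2\nu n\re F,\\ \dt z=(\kappa+i)(\eps\Delta z+2z\cdot\nabla z-\nabla b),\end{cases}
\end{equation}
and also that
\begin{equation}\label{lphi}
\dt\ell+\dv v=\nu\re F-2v\cdot\nabla\ell,\qquad\dt\phi=\re F+\kappa\im F .
\end{equation}

Unless otherwise stated, the constants $C,c>0$ and the word ``small'' depend only on $s$ and $N$. We write $\|\cdot\|$ for the $L^2$ norm. By \eqref{id}, if $\|b\|_{H^s}$ is small then
\begin{equation}\label{equiv}
C^{-1}\|V\|_{H^s}\le\eps\|(a,u)\|_{s,\eps}\le C\|V\|_{H^s}.
\end{equation}

Let $f_j=\Delta_jf$, $j\ge-1$, be the inhomogeneous Littlewood-Paley blocks, as in \cite{BCD}. On a time interval $[0,t_0]$ we set
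$$\tn{f}_\sigma^2=\sum_{j\ge-1}2^{2j\sigma}\sup_{t}\|f_j(t)\|^2 .$$
For a smooth solution $V\in C^1([0,t_0],H^\infty)$ of \eqref{eqw} we define
$$\omega(t)=\|V(t)\|_{W^{1,\infty}},\qquad X=\tn{V}_s,\qquad Y=\sup_{I}\int_I\omega\,dt .$$
The supremum is over intervals $I\subset[0,t_0]$ of length at most $1/\nu$. Note that $\omega\le CX$.

The first estimate shows that, thanks to the damping, only one such interval matters at a time.

\begin{proposition}\label{P1}
If $X$ is small, then $X^2\le C\|V(0)\|_{H^s}^2+C(X+Y)X^2$.
\end{proposition}

The second one uses dispersion to control $Y$.

\begin{proposition}\label{P2}
If $X$ is small, then $Y\le C\,\Theta(\nu)^{-1}X(1+Y)$.
\end{proposition}

These two propositions yield Theorem~\ref{T1}. For Theorem~\ref{T2} we construct approximate solutions $\bar w\in C^1([0,t_0],H^\infty)$. We denote by $\bar V,\bar F,\dots$ the associated quantities and by
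$$\cE=\dt\bar w-\eps^{-1}(\kappa+i)\bar F$$
the error. They are compared with true solutions by means of the following

\begin{proposition}\label{P3}
Assume that $\omega$ is small, that $\|\bar V\|_{W^{1,\infty}}\le1/2$ on $[0,t_0]$ and that $\bar V(0)=V(0)$. Then
$$\|(V-\bar V)(t_0)\|\le C\exp\Big(C\int_0^{t_0}(\nu+\|\nabla\bar z\|_\infty)\,dt\Big)\int_0^{t_0}\big(\|\re\cE\|+\eps\|\nabla\cE\|\big)\,dt .$$
\end{proposition}

Section~\ref{S3} recalls the local theory. Propositions~\ref{P1} and~\ref{P3} are proved in Section~\ref{S4}, Proposition~\ref{P2} in Section~\ref{S5}, and the theorems in Section~\ref{S6}. Product and dispersive estimates are collected in the appendix.

\section{The Cauchy problem}\label{S3}

Let $U_0\in L^\infty$ satisfy $\nabla U_0\in H^\infty$ and $1-|U_0|^2\in L^2$. By \cite[Theorem 3.1]{Mi}, every datum in $U_0+H^{s+1}$ gives rise to a unique maximal solution $\psi\in U_0+C([0,T^*),H^{s+1})$. If $T^*<\infty$, then $\|\nabla\psi\|_{H^s}$ is unbounded. Moreover the Ginzburg-Landau energy is nonincreasing. Up to a constant factor, this energy equals
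\begin{equation}\label{energy}
\int n|z|^2+\frac12b^2 .
\end{equation}
The fixed point argument behind this result also gives persistence of regularity and continuous dependence on the datum.

Since $\eps\nabla\psi=\psi z$, an induction on the order of differentiation bounds $\|\nabla\psi\|_{H^s}$ in terms of $\eps$ and $\|V\|_{H^s}$. Hence our data are admissible, with $U_0$ a mollification of $\psi(0)$. For the same reason, the solution can be continued as long as $\|V\|_{H^s}$ is bounded and $\|b\|_\infty\le1/2$. Mollifying $(a^0,\varphi^0)$ changes $\psi(0)$ by an amount that tends to zero in $H^{s+1}$. It is therefore enough to prove Theorem~\ref{T1} for smooth solutions.

\section{Proofs of Propositions \ref{P1} and \ref{P3}}\label{S4}

\subsection{A linear inequality}

\begin{lemma}\label{lin}
Let $V$ be a smooth solution with $\omega$ small, and let $q$ be a real Lipschitz vector field. Assume that a smooth pair $(\beta,Z)$, with values in $\R\times\mathbb C^N$, satisfies
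$$\begin{cases}\dt\beta+2q\cdot\nabla\beta+2\dv(n\im Z)=2\nu n(\eps\dv\re Z-\beta)+f,\\ \dt Z=(\kappa+i)(\eps\Delta Z+2z\cdot\nabla Z-\nabla\beta)+G.\end{cases}$$
Then $\cH=\int n|Z|^2+\frac12\beta^2$ satisfies
$$\cH'+\nu\Big(\eps^2\|\nabla Z\|^2+2\|\beta\|^2+4\eps\int\nabla\beta\cdot\re Z\Big)\le C(\nu\omega+\|\nabla q\|_\infty)\cH+C\|(f,G)\|\,\cH^{1/2}.$$
\end{lemma}

\begin{proof}
By \eqref{id}, $\eps\Delta Z+2z\cdot\nabla Z=\eps n^{-1}\dv(n\nabla Z)+2iv\cdot\nabla Z$. We differentiate $\cH$ and integrate by parts. The two terms $\pm2\int n\im Z\cdot\nabla\beta$ cancel, and the transport term for $Z$ combines with $\dt n$ through \eqref{sys}. Writing $Z^*$ for the complex conjugate, we find
\begin{align*}
\cH'={}&-2\nu\int n\big(\eps^2|\nabla Z|^2+\beta^2-2\eps\beta\dv\re Z\big)+2\nu\int n\big(2\beta\,r\cdot\re Z+|Z|^2\re F\big)\\
&-4\nu\eps\im\int n\langle Z^*,v\cdot\nabla Z\rangle+\int\beta^2\dv q+\int\big(\beta f+2n\re\langle Z^*,G\rangle\big).
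\end{align*}
We have $\|F\|_\infty\le C\omega$. So the second and third integrals are at most $C\nu\omega(\cH+\eps^2\|\nabla Z\|^2)$. The same bound holds for the error made by replacing $n$ with $1$ in the first integral. Since $\omega$ is small, the result follows.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}
The pair $(\beta,Z)=V-\bar V$ satisfies the system of Lemma~\ref{lin} with $q=\bar v$ and
\begin{align*}
f&=-2\beta\dv\bar v+2\nu\big(n\re\langle z+\bar z,Z\rangle+\beta\re\bar F\big)-2\bar n\re\cE,\\
G&=2(\kappa+i)Z\cdot\nabla\bar z-\eps\nabla\cE .
\end{align*}
Since $4\eps|\int\nabla\beta\cdot\re Z|\le\eps^2\|\nabla Z\|^2+C\|\beta\|^2$, we obtain
$$\cH'\le C(\nu+\|\nabla\bar z\|_\infty)\cH+C\big(\|\re\cE\|+\eps\|\nabla\cE\|\big)\cH^{1/2}.$$
Gronwall's lemma concludes the proof.\qed

\subsection{Dyadic blocks}
Assume that $\omega$ is small, and set
$$\cH_j=\int n|z_j|^2+\frac12b_j^2,\qquad\gamma_j(t)=\sum_{k\ge j-5}\|V_k(t)\| .$$
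We have
\begin{align*}
\Delta_j\dv(nv)&=v\cdot\nabla b_j+\dv(nv_j)+\big\{[\Delta_j,v]\cdot\nabla b+[\Delta_j,b]\dv v-v_j\cdot\nabla b\big\},\\
\Delta_j(n\re F)&=n(\eps\dv r_j-b_j)+\big\{\eps[\Delta_j,b]\dv r+bb_j-\Delta_j(b^2-n\re\langle z,z\rangle)\big\},\\
\Delta_j(z\cdot\nabla z)&=z\cdot\nabla z_j+\big\{[\Delta_j,z]\cdot\nabla z\big\}.
\end{align*}
By Lemma~\ref{prod}, each term in braces is at most $C\omega\gamma_j$ in $L^2$. So Lemma~\ref{lin} applies to $(b_j,z_j)$, with $q=v$ and $\|(f,G)\|\le C(1+\nu)\omega\gamma_j$. By \eqref{id}, $\eps\int\nabla b_j\cdot r_j\ge2\|r_j\|^2-C\omega\gamma_j^2$. Hence, for all $j\ge-1$,
\begin{equation}\label{block}
\cH_j'+\nu\big(\|b_j\|^2+\|r_j\|^2+\eps^2\|\nabla z_j\|^2\big)\le C(1+\nu)\omega\gamma_j^2 .
\end{equation}
For $k>0$, the quantity $\mathcal N_k=\sum_j2^{2jk}\cH_j$ is equivalent to $\|V\|_{H^k}^2$. Summing \eqref{block}, we get
\begin{equation}\label{tame}
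\mathcal N_k'+c_k\,\nu\eps^2\|\nabla z\|_{H^k}^2\le C_k\,\omega\,\mathcal N_k\qquad\text{if }\nu\le1 .
\end{equation}

\subsection{Proof of Proposition \ref{P1}}
Let $\delta\in(0,1)$, to be fixed below. We split the frequencies into three regions.

\medskip\noindent\textbf{Step 1}: the block $j=-1$.
Since \eqref{energy} is nonincreasing, $\|V(t)\|\le C\|V(0)\|$.

\medskip\noindent\textbf{Step 2}: the blocks $j\ge0$ with $2^j\ge\delta\nu$.
Set $\mathcal K_j=-\int b_j\phi_j$, and note that $\|\phi_j\|\le C2^{-j}\|v_j\|$. Let $e_j=\|b_j\|+\eps\|\nabla z_j\|+\omega\gamma_j$. By \eqref{sys}, \eqref{lphi} and the identities above,
$$\|\dt b_j+2\dv v_j\|\le C2^j\omega\gamma_j+C\nu e_j,\qquad\|\dt\phi_j\|\le Ce_j .$$
Since $\nu2^{-j}\le\delta^{-1}$, this gives
$$\mathcal K_j'\le-2\|v_j\|^2+C_\delta\big(\|v_j\|+\|b_j\|\big)e_j\le-\|v_j\|^2+C_\delta\big(\|b_j\|^2+\eps^2\|\nabla z_j\|^2+\omega\gamma_j^2\big).$$
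Also $|\nu\mathcal K_j|\le C_\delta\cH_j$. For a sufficiently small $\vartheta=\vartheta(\delta)>0$, the functional $\mathcal L_j=\cH_j+\vartheta\nu\mathcal K_j$ is therefore equivalent to $\|V_j\|^2$. By \eqref{block} it satisfies
$$\mathcal L_j'+c_\delta\nu\mathcal L_j\le C_\delta(1+\nu)\omega\gamma_j^2 .$$
Cutting $[0,t]$ into intervals of length $1/\nu$, we see that
$$\int_0^te^{-c_\delta\nu(t-\tau)}(1+\nu)\,\omega(\tau)\,d\tau\le C_\delta(Y+X).$$
Moreover $\sum_j2^{2js}\sup_t\gamma_j^2\le CX^2$. So these blocks contribute at most $C\|V(0)\|_{H^s}^2+C_\delta(X+Y)X^2$ to $X^2$.

\medskip\noindent\textbf{Step 3}: the blocks $j\ge0$ with $2^j<\delta\nu$.
Let $\tn{\cdot}_*$ be the part of $\tn{\cdot}_s$ formed by these blocks, so that $\tn{f}_*\le\delta\nu\tn{f}_{s-1}$. The constants in this step do not depend on $\delta$. By Lemma~\ref{prod}, $\tn{\cdot}_{s-1}$ and $\tn{\cdot}_s$ are algebra norms. In particular $\tn{\ell}_s\le CX$, whence
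$$\tn{r}_*\le\tn{\nu^{-1}\nabla\ell}_*\le C\delta X .$$
In the combination $y=v-\nu^{-1}\nabla\ell$, the terms $\re F$ of \eqref{lphi} cancel. With $d=\eps(\kappa+\kappa^{-1})$, we get
$$\dt y-d\,\Delta y=d\big(\nu^{-1}\Delta\nabla\ell+2\nabla(v\cdot\nabla\ell)\big).$$
On the block $j$, the heat semigroup decays like $e^{-cd4^jt}$. Duhamel's formula therefore gives
$$\tn{y}_*\le C\|V(0)\|_{H^s}+C\delta X+C\tn{v\cdot\nabla\ell}_{s-1}\le C\|V(0)\|_{H^s}+C(\delta+X)X .$$
The same bound follows for $v$. Finally,
$$\dt b+2\nu b=\big(2\kappa n\dv r-2\dv(nv)\big)+2\nu\big(n\re\langle z,z\rangle-b^2\big).$$
The first bracket is at most $CX$ in the norm $\tn{\cdot}_{s-1}$, and the second is at most $CX^2$ in the norm $\tn{\cdot}_s$. So the same bound holds for $\tn{b}_*$.

\medskip
We add the three contributions and fix $\delta$ so small that the term $C\delta^2X^2$ is absorbed.\qed

\section{Proof of Proposition \ref{P2}}\label{S5}

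If $\nu\ge1$ or $N=1$, we simply use $Y\le CX/\nu$. Assume now that $\nu<1$ and $N\ge2$. Set
$$\mathcal B=(2-\eps^2\Delta)^{1/2},\qquad H_\eps=(-\Delta)^{1/2}\mathcal B,\qquad U=\mathcal B\ell+i(-\Delta)^{-1/2}\dv v .$$
Then $\|U\|_{H^s}\le CX$. Since $\re F=-\mathcal B^2\ell+\re\langle z,z\rangle+2\ell-b$, equations \eqref{lphi} give $\dt U=iH_\eps U+\mathcal S$, where
$$\mathcal S=\mathcal B(\nu\re F-2v\cdot\nabla\ell)-i(-\Delta)^{1/2}\big(\re\langle z,z\rangle+2\ell-b+\kappa\im F\big).$$
We use the tame product and composition estimates, the identity $\eps\nabla(v\cdot\nabla\ell)=\nabla(v\cdot r)$ and the inequality $\kappa\le\nu$. They yield
$$\|\mathcal S\|_{H^{s-1}}\le C\omega X+C\nu\|F\|_{H^s}\le C(\omega+\nu)X+C\nu\eps\|\nabla z\|_{H^s}.$$
Let $|I|\le1/\nu$. By \eqref{tame}, $\nu\eps^2\int_I\|\nabla z\|_{H^s}^2\le CX^2(1+Y)$. The Cauchy-Schwarz inequality then gives
$$\|\mathcal S\|_{L^1(I,H^{s-1})}\le CX(1+Y).$$
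The functions $\ell$, $r$ and $v$ are real or imaginary parts of $m(-i\nabla)U$, for symbols $m$ that are bounded uniformly in $\eps$. We apply Lemma~\ref{stri} to these functions $m(-i\nabla)U$. Since $\|b\|_{W^{1,\infty}}\le C\|\ell\|_{W^{1,\infty}}$, we obtain $\int_I\omega\le C\Theta(\nu)^{-1}X(1+Y)$.\qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

\subsection{Proof of Theorem \ref{T1}}
Consider a smooth solution, and set $A=\|V(0)\|_{H^s}$. By \eqref{equiv}, $A\le C\Theta(\nu)/K_1$. The quantity $X$ is a continuous function of $t_0$, and it is at most $CA$ for $t_0=0$. Fix a large constant $C_1$, and suppose that $X\le2C_1A$. If $K_1$ is large, then $\Theta(\nu)^{-1}X$ is small. Proposition~\ref{P2} shows that $Y$ is small as well, and Proposition~\ref{P1} then gives $X\le C_1A$.

By continuity, this bound holds as long as the solution exists and has no zero. It implies $\|b\|_\infty<1/2$. By Section~\ref{S3} the solution is global, and \eqref{equiv} gives the estimate of the theorem.\qed

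\medskip
We prove Theorem~\ref{T2} by contradiction. In both cases we construct a datum with $\eps M_1\le C_2A$, where $C_2=C_2(s,N)$ and $A$ is a multiple of $\nu^{\sigma_N}$ depending only on $K,s,N$. Suppose that the conclusion fails for this datum, and let $\nu_0$ be so small that $KA$ is small. By \eqref{equiv} and Section~\ref{S3}, the corresponding solution $\tilde V$ then exists on $[0,1/\nu]$ and satisfies
\begin{equation}\label{contra}
\|\tilde V(t)\|_{H^s}\le CKA .
\end{equation}
In particular, Proposition~\ref{P3} applies to $\tilde V$.

\subsection{Proof of Theorem \ref{T2} for $N\le3$}
Fix $\Phi_0\in C_c^\infty(\R^N)$ such that $\partial_1^2\Phi_0\ge-1/3$, with equality on a nonempty open set. Let $\Phi$ solve
$$\partial_\tau\Phi+\tfrac32(\partial_1\Phi)^2=0,\qquad\Phi(0)=\Phi_0 .$$
Then $\partial_1\Phi$ solves Burgers' equation. By the method of characteristics, $\Phi$ is smooth and compactly supported for $\tau<1$, and
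$$J(\tau)^2:=\|\partial_1^2\Phi(\tau)\|^2=\int\frac{(\partial_1^2\Phi_0)^2}{1+3\tau\partial_1^2\Phi_0}\longrightarrow\infty\qquad\text{as }\tau\to1 .$$

Let $\tau_1,\delta\in(0,1)$, and set $T=\delta/\nu$. We may assume that $T\ge1$. Writing $x=(x_1,x')$, we define $\bar w$ by
$$\bar\phi=\frac1T\,\Phi\Big(\frac tT,\,x_1-\sqrt2\,t,\,\nu^{1/2}x'\Big),\qquad\bar n=\Big(1+\frac{\partial_1\bar\phi}{\sqrt2}\Big)^2 .$$
Set $A=T^{-1}\nu^{-(N-1)/4}=\delta^{-1}\nu^{\sigma_N}$. The datum $\bar w(0)$ satisfies $\eps M_1\le C_2A$.

On $[0,\tau_1T]$, with constants depending on $\tau_1$, the function $\bar\phi$ is $O(A)$ in every $H^k$ and $O(1/T)$ in every $W^{k,\infty}$. Each derivative in $x'$ gains a factor $\nu^{1/2}$. We have $\dt\bar v_1+(\sqrt2+3\bar v_1)\partial_1\bar v_1=0$, and a direct computation gives
$$\dt\bar b+2\dv(\bar n\bar v)=2\dv_{x'}(\bar n\nabla_{x'}\bar\phi),\qquad\dt\bar\phi+|\bar v|^2+\bar b=|\nabla_{x'}\bar\phi|^2 .$$
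Both right-hand sides are $O(\nu A)$ in every $H^k$. On the other hand,
\begin{align*}
\re\cE&=(2\bar n)^{-1}\big(\dt\bar b+2\dv(\bar n\bar v)\big)-\nu\re\bar F,\\
\eps\im\cE&=\big(\dt\bar\phi+|\bar v|^2+\bar b\big)-\eps\dv\bar r-|\bar r|^2-\kappa\im\bar F .
\end{align*}
The assumption $\kappa\ge\eps^3$ means that $\eps^2\le\nu$. Hence $\|\re\cE\|+\eps\|\nabla\cE\|\le C(\tau_1)\nu A$. For $\nu$ small, Proposition~\ref{P3} gives
$$\|\tilde V-\bar V\|\le C(\tau_1)\,\delta A\qquad\text{at time }\tau_1T .$$
At that time $\|\partial_1\bar v_1\|=AJ(\tau_1)$. An integration by parts gives
$$\|\partial_1\bar v_1\|^2\le\|\partial_1\tilde v_1\|\,\|\partial_1\bar v_1\|+\|\tilde v_1-\bar v_1\|\,\|\partial_1^2\bar v_1\| .$$
By \eqref{contra}, we obtain $J(\tau_1)^2\le CKJ(\tau_1)+C(\tau_1)\delta$. This is false if we first choose $\tau_1$ close to $1$ and then $\delta$ small.\qed

\subsection{Proof of Theorem \ref{T2} for $N\ge4$}
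We use two large parameters $\Lambda$ and $D$, and we set
$$T=\frac1{\nu\Lambda^2},\qquad\theta=\frac tT .$$
We choose $\Lambda$ in terms of $K$, then $D$, then $T$ large (that is, $\nu$ small), and finally $\eps\le1/T$ small. In Steps 1 to 3, constants may depend on $\Lambda$, on $D$ and on the number of derivatives, but not on $T$ or $\eps$. Let
$$h(p)=p\sqrt{2+p^2},\qquad P(\theta)=\Lambda^\theta,\qquad \mathsf c(\theta)=h'(P(\theta)),\qquad\beta(\theta)=h''(P(\theta)).$$
On $[-1,2]$ we have $\beta>0$ and $\mathsf c\ge c_0>\sqrt2$. The curve $x_*(t)=e_1\int_0^t\mathsf c(\tau/T)\,d\tau$ is therefore supersonic.

\medskip\noindent\textbf{Step 1}: a free wave that follows $x_*$.
Fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\chi\not\equiv0$. Set
$$G(t,x)=\int\chi(|\xi|)\sin\big(x\cdot\xi-\sqrt2|\xi|t\big)\,d\xi .$$
By Lemma~\ref{kernel}, all derivatives of $G$ are $O((1+|t|)^{-3/2})$. By non-stationary phase, they decay faster than any power of $|t|$ in the region $|x|\ge c_0|t|-1$. Define
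$$\mathcal U_\theta(y)=\int_\R\partial_1G\big(\tau,y+\mathsf c(\theta)\tau e_1\big)\,d\tau=2\pi\int\cos(y\cdot\xi)\,\chi(|\xi|)\,\xi_1\,\delta_0\big(\mathsf c(\theta)\xi_1-\sqrt2|\xi|\big)\,d\xi ,$$
where $\delta_0$ is the Dirac mass. This is the cosine transform of a nonnegative measure whose support spans $\R^N$. Hence $\nabla\mathcal U_\theta(0)=0$ and $\nabla^2\mathcal U_\theta(0)$ is negative definite. We can therefore choose $\zeta\in C_c^\infty((-1,2))$, positive on $[0,1]$, such that
$$\mathcal V_\theta:=e^{-\theta/\Lambda^2}P\Big(2+\frac{\mathsf c}{\sqrt{2+P^2}}\Big)\zeta(\theta)\,\mathcal U_\theta\qquad\text{satisfies}\qquad\partial_1^2\mathcal V_\theta(0)=-\beta(\theta)\ \text{ on }[0,1].$$
The function
$$\phi^L(t,x)=\frac{D^2}T\int\zeta(\tau/T)\,G\big(t-\tau,x-x_*(\tau)\big)\,d\tau$$
solves $\dt^2\phi^L=2\Delta\phi^L$. For every $k$ it satisfies
\begin{equation}\label{free}
\|(\phi^L,\dt\phi^L)\|_{W^{k,\infty}}\le CT^{-1},\qquad\|(\phi^L,\dt\phi^L)\|_{H^k}\le CT^{-1/2}.
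\end{equation}
The first bound follows from the integrable decay of $G$. For the second one, replace the sine by a complex exponential and expand the square of the norm. The scalar product of the contributions of $\tau$ and $\tau'$ is an oscillatory integral with phase $\pm\big(\sqrt2|\xi|(\tau-\tau')-\xi\cdot(x_*(\tau)-x_*(\tau'))\big)$. The gradient of this phase has size at least $(c_0-\sqrt2)|\tau-\tau'|$. The scalar product is thus $O((1+|\tau-\tau'|)^{-2})$, and the double integral is $O(T^{-2}\cdot T)$.

Next, $x_*(t)-x_*(t-\tau)=\mathsf c(\theta)\tau e_1+O(\tau^2/T)$. Also $(\dt+\mathsf c\,\partial_1)G$ has integral zero along each line $\tau\mapsto(\tau,y+\mathsf c\tau e_1)$. Using the rapid decay of $G$ in the supersonic region, we get for $0\le t\le T$
\begin{equation}\label{trace}
(-\dt\phi^L,\partial_1\phi^L)(t,x_*(t)+y)=\frac{D^2}T\zeta(\theta)\,\mathcal U_\theta(y)\,(\mathsf c(\theta),1)+O(T^{-2})\quad\text{in }C^2(\{|y|\le1\}).
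\end{equation}

\medskip\noindent\textbf{Step 2}: the background solution.
Let $V$ be the solution with $\phi=\phi^L$ and $b=\nu\phi^L-\dt\phi^L$ at $t=0$. We claim that, for $T$ large, it exists on $[0,T]$ and satisfies, for every $k$,
\begin{equation}\label{back}
\|V\|_{H^k}\le CT^{-1/2},\qquad\big\|e^{\nu t}(b,v)-(-\dt\phi^L,\nabla\phi^L)\big\|_{W^{2,\infty}}\le CT^{-9/8}.
\end{equation}
Let $C_0/T$ be a bound for $\|(\dt\phi^L,\nabla\phi^L)\|_{W^{1,\infty}}$, and assume that $\omega\le(C_0+1)/T$ on $[0,t_0]\subset[0,T]$. The first estimate in \eqref{back} then follows from \eqref{tame}. Since $\eps\le1/T$, it implies that $r=\eps\nabla\ell=O(T^{-3/2})$ in every $H^k$. We can thus write
$$\dt b+2\dv v+2\nu b=f,\qquad\dt\phi+b=g,$$
where $f+2\dv(bv)$ and $g+|v|^2$ are $O(T^{-5/2})$ in every $H^k$. By the Gagliardo-Nirenberg inequalities,
$$\|(bv,|v|^2)\|_{W^{k,8/7}}\le C\|V\|_{H^k}\|V\|_{L^{8/3}}\le C\|V\|_{H^k}\|V\|^{3/4}\|V\|_\infty^{1/4}\le CT^{-9/8}.$$
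The pair $(b^\sharp,v^\sharp)=e^{\nu t}(b-\nu\phi,v)$ has the same initial value as $(-\dt\phi^L,\nabla\phi^L)$, and it solves
$$\dt b^\sharp+2\dv v^\sharp=e^{\nu t}(f-\nu g-\nu^2\phi),\qquad\dt v^\sharp+\nabla b^\sharp=e^{\nu t}\nabla g .$$
We apply Duhamel's formula and \eqref{disp}. The terms $\dv(bv)$ and $\nabla|v|^2$ are handled by the first bound in \eqref{disp}, and contribute $O(T^{-9/8})$. All other source terms have a gradient of size $O(T^{-5/2})$ in $H^k$. By the second bound, they contribute $O(T^{-3/2})$. That bound also gives $\|\nu\phi\|_{W^{2,\infty}}\le CT^{-3/2}$.

This proves \eqref{back} on $[0,t_0]$. It follows that $\omega\le C_0/T+CT^{-9/8}$, and the claim follows by continuity.

\medskip\noindent\textbf{Step 3}: an accelerated ray.
Consider the Hamiltonian
$$H(t,x,p)=2v\cdot p+|p|\sqrt{2n+|p|^2}.$$
By uniqueness, $n$ and $\phi$ are invariant under the orthogonal maps that fix $e_1$. So the flow of $H$ preserves the set where $x$ and $p$ are both parallel to $e_1$. On this set we write
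$$x=x_*(t)+ye_1,\qquad p=\big(P(\theta)+T^{-1/2}Q\big)e_1 .$$
For $|y|,|Q|\le1$, \eqref{trace} and \eqref{back} give
\begin{equation}\label{Hx}
\nabla_x^jH=\frac{D^2}T\nabla^j\mathcal V_\theta(ye_1)+O(T^{-9/8})\quad(j=1,2),\qquad\partial_{p_1}H=\mathsf c+T^{-1/2}\beta Q+O(T^{-1}).
\end{equation}
Hamilton's equations become
$$T^{1/2}\dot y=\beta Q+O(T^{-1/2}),\qquad T^{1/2}\dot Q=-P'-D^2\partial_1\mathcal V_\theta(ye_1)+O(T^{-1/8}).$$
Set $u_\pm=Dy\pm Q$. In the square $|u_\pm|\le1$ we have $|Dy|\le1$ and $|Q|\le1$, so that
$$\big|T^{1/2}\dot u_\pm\mp D\beta u_\pm\big|\le C(\Lambda)+C(\Lambda,D)T^{-1/8}.$$
Take $D$ large in terms of $\Lambda$, and then $T$ large. The vector field then points strictly inwards on the sides $|u_-|=1$, and strictly outwards on the sides $|u_+|=1$.

Start from $u_-=0$ and $u_+\in[-1,1]$. Consider the initial values whose orbit first leaves the square before time $T$ through $u_+=1$, and those for which it does so through $u_+=-1$. These two sets are disjoint, nonempty and relatively open, so they do not cover $[-1,1]$. We obtain a ray $(x(t),p(t))$ with $|y|\le1/D$ and $|Q|\le1$ on $[0,T]$.

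For $D$ and $T$ large, \eqref{Hx} shows that $\nabla_x^2H\le-c/T$ along this ray. Moreover $\nabla_p^2H\ge c>0$ there.

\medskip\noindent\textbf{Step 4}: a wave packet along the ray.
From now on $T$ is fixed, and $O(\cdot)$ refers to the limit $\eps\to0$. By \eqref{back} and \eqref{lphi}, all space-time derivatives of $n$ and $v$ are $O(1)$.

Consider a solution of the linearized flow along the ray, with $|\delta x(0)|=1$ and $\delta p(0)=0$. By Gronwall's lemma, $|\delta x|+|\delta p|$ is bounded above and below. Moreover
$$\frac d{dt}(\delta x\cdot\delta p)=\delta p\cdot\nabla_p^2H\,\delta p-\delta x\cdot\nabla_x^2H\,\delta x\ge c_T\big(|\delta x|^2+|\delta p|^2\big).$$
Hence $|\delta x(t)|\ge c_Tt$, and so $|\delta x|$ is bounded below on $[0,T]$, uniformly in $\eps$. In other words, there is no caustic. The method of characteristics thus solves
$$\dt S+H(t,x,\nabla S)=0,\qquad S(0,x)=p(0)\cdot x,$$
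in a tube of rays around $x(t)$. The width of the tube and the bounds on $S$ are uniform in $\eps$. We now write $p=\nabla S$, and shrink the tube so that $|p-P(\theta)e_1|\le1/10$. Then
$$m:=|p|^{-1}\sqrt{2n+|p|^2}\in[1,2].$$

We look for an approximate solution $\bar w=w+\eps^s(\eta_1+i\eta_2)$, where
$$(\eta_1,\eta_2)=\re\big[\big(\alpha\,(1,-im)+\eps\alpha^1\big)e^{iS/\eps}\big].$$
Here $\alpha$ is real, $\alpha^1$ is $\mathbb C^2$-valued, and both are supported in the tube. Set $\mathcal D=\dt+2v\cdot\nabla$ and $\Delta_n=n^{-1}\dv(n\nabla\,\cdot)$. Expanding \eqref{eqw} gives $\eps^{1-s}\cE=L_1+iL_2+O(\eps^s)$, with
\begin{align*}
L_1&=\eps\mathcal D\eta_1+\eps^2\Delta_n\eta_2-\nu\eps\big(\eps^2\Delta_n\eta_1-2n\eta_1-2\eps v\cdot\nabla\eta_2\big),\\
L_2&=\eps\mathcal D\eta_2-\eps^2\Delta_n\eta_1+2n\eta_1-\nu\eps\big(\eps^2\Delta_n\eta_2+2\eps v\cdot\nabla\eta_1\big).
\end{align*}
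This system has real coefficients, so we may compute with the complex ansatz. Since $\mathcal DS=-m|p|^2$, the term of order zero is given by the matrix
$$\mathsf M=|p|^2\begin{pmatrix}-im&-1\\ m^2&-im\end{pmatrix}.$$
Its kernel is spanned by $(1,-im)$, and its range is the kernel of the linear form $(m,i)$. With $\mathcal T=2p\cdot\nabla+n^{-1}\dv(np)$, the term of order $\eps$ is
$$\mathsf M\alpha^1+\begin{pmatrix}\mathcal D\alpha+\mathcal T(m\alpha)+\nu mH\alpha\\ -i\big(\mathcal D(m\alpha)+\mathcal T\alpha+\nu H\alpha\big)\end{pmatrix}.$$
It can be cancelled by a smooth choice of $\alpha^1$, provided that
\begin{equation}\label{transport}
m\mathcal D\alpha+\mathcal D(m\alpha)+m\mathcal T(m\alpha)+\mathcal T\alpha+\nu(m^2+1)H\alpha=0 .
\end{equation}
This is a real linear transport equation, with principal part $2m(\dt+\nabla_pH\cdot\nabla)$. We solve it with $\alpha(0)$ a fixed bump function centred at $x(0)$. Since $s>3$, we obtain
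\begin{equation}\label{res}
\|\cE\|+\eps\|\nabla\cE\|=O(\eps^{s+1}).
\end{equation}

We multiply \eqref{transport} by $n\alpha$ and integrate. The terms containing $\mathcal T$ are divergences, and \eqref{sys} gives
$$\frac d{dt}\int nm\alpha^2=\nu\int\big(2m\re F-(m^2+1)H\big)n\alpha^2\ge-C\nu\Lambda^2\int nm\alpha^2,$$
with an absolute constant $C$. Since $\nu\Lambda^2T=1$, we conclude that $\|\alpha(T)\|\ge c\|\alpha(0)\|$ with an absolute constant $c>0$.

\medskip\noindent\textbf{Step 5}: conclusion.
In this step $C$ and $c$ depend only on $s$ and $N$. Let $A=C(\Lambda,D)T^{-1/2}$ be a bound for $\|V(0)\|_{H^s}+\|\phi(0)\|$. It is a multiple of $\nu^{1/2}$. We normalize $\|\alpha(0)\|=A$. Since $|p(0)|\le2$ and $m\le2$, the datum $\bar w(0)$ satisfies $\eps M_1\le C_2(s,N)A$ for $\eps$ small.

Let $\tilde V$ be the corresponding solution, and assume \eqref{contra}. We have $\|\bar V-V\|_{W^{1,\infty}}=O(\eps^{s-1})$. Proposition~\ref{P3} and \eqref{res} give, at time $T$,
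$$\tilde b=b+2\eps^sn\alpha\cos(S/\eps)+O(\eps^{s+1})\quad\text{in }L^2 .$$
Let $\Pi$ be the projection onto the frequencies $|\xi|\ge\Lambda/(2\eps)$. By \eqref{back}, $\|\Pi b\|=O(\eps^{s+1})$. At time $T$ we have $|\nabla S|\ge\Lambda-1/10$ on the support of $\alpha$. Non-stationary phase then gives
$$\big\|(1-\Pi)\big(n\alpha\cos(S/\eps)\big)\big\|=O(\eps),\qquad\|n\alpha\cos(S/\eps)\|^2=\tfrac12\|n\alpha\|^2+O(\eps).$$
Therefore, for $\eps$ small,
$$\|\tilde b(T)\|_{H^s}\ge c\Big(\frac\Lambda{2\eps}\Big)^s\|\Pi\tilde b(T)\|\ge c\Lambda^sA .$$
This contradicts \eqref{contra} if $\Lambda$ was chosen large enough in terms of $K$, $s$ and $N$.\qed

\section{Appendix}

\subsection{Products and commutators}
Set $\gamma_j(f)=\sum_{k\ge j-5}\|f_k\|$. The following estimates are standard; see \cite[Chapter 2]{BCD}.

\begin{lemma}\label{prod}
For all $j\ge-1$,
\begin{align*}
\|\Delta_j(fg)\|&\le C\big(\|f\|_\infty\gamma_j(g)+\|g\|_\infty\gamma_j(f)\big),\\
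\|[\Delta_j,f]\nabla g\|&\le C\big(\|\nabla f\|_\infty\gamma_j(g)+\|\nabla g\|_\infty\gamma_j(f)\big).
\end{align*}
The analogue of the first estimate holds for three factors. For $\sigma>0$ we have $\sum_j2^{2j\sigma}\gamma_j(f)^2\le C_\sigma\|f\|_{H^\sigma}^2$ and $\sum_j2^{2j\sigma}\sup_t\gamma_j(f)^2\le C_\sigma\tn{f}_\sigma^2$. In particular, $\tn{\cdot}_\sigma$ is an algebra norm for $\sigma>N/2$.
\end{lemma}

\begin{proof}
Write $f=f^\flat+f^\sharp$ with $f^\sharp=\sum_{k\ge j-5}f_k$, so that $\|f^\sharp\|\le\gamma_j(f)$. The operator $\Delta_j$ annihilates products of two or three low parts, which gives the product estimates. The commutator $[\Delta_j,f^\flat]\nabla g$ involves only the blocks $g_k$ with $|k-j|\le2$, and $[\Delta_j,f^\flat]$ has norm at most $C2^{-j}\|\nabla f\|_\infty$ on $L^2$. The two terms of $[\Delta_j,f^\sharp]\nabla g$ are estimated separately by H\"older's inequality. The sums are bounded by Young's inequality for series.
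\end{proof}

\subsection{Dispersive estimates}
Let $N\ge2$ and $0\le\eps\le1$. The symbol of $H_\eps$ is $h_\eps(|\xi|)$, where $h_\eps(\rho)=\rho\sqrt{2+\eps^2\rho^2}$. Estimates of the following kind also appear in \cite{BDS,GNT}.

\begin{lemma}\label{kernel}
Let $\chi\in C_c^\infty((0,\infty))$ and $\lambda>0$. The kernel
$$K_\lambda(t,x)=\int e^{ix\cdot\xi+ith_\eps(|\xi|)}\chi(|\xi|/\lambda)\,d\xi$$
satisfies $|K_\lambda(t,x)|\le C\lambda^N(1+\lambda|t|)^{-(N-1)/2}$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Write $\xi=\lambda\rho\varsigma$ with $|\varsigma|=1$. If $|x|\ge|t|$, we use the decay of the Fourier transform of the measure on the sphere. If $|x|\le|t|$, we use $h_\eps'\ge\sqrt2$. The derivative of the phase in $\rho$ then has size at least $c\lambda|t|h_\eps'(\lambda)$, and its higher derivatives are $O(\lambda|t|h_\eps'(\lambda))$. Repeated integration by parts gives the result.
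\end{proof}

Let $N\ge4$. Interpolation with $\|K_\lambda\|\le C\lambda^{N/2}$ gives $\|K_\lambda\|_{L^8}\le C\lambda^{7N/8}(1+\lambda|t|)^{-9/8}$. Summing over dyadic $\lambda$, we obtain the first bound in
\begin{equation}\label{disp}
\|e^{itH_0}\mathcal Rf\|_{W^{2,\infty}}\le C\min\big((1+|t|)^{-9/8}\|f\|_{W^{k,8/7}},\ \|\nabla f\|_{H^k}\big).
\end{equation}
Here $k=N+3$, and $\mathcal R$ is the identity or a product of Riesz transforms. The second bound follows from the Cauchy-Schwarz inequality in Fourier variables.

\begin{lemma}\label{stri}
Let $s>1+N/2$, $\nu<1$ and $|I|\le1/\nu$. If $\dt U=iH_\eps U+\mathcal S$ on $I$, then
$$\|U\|_{L^1(I,W^{1,\infty})}\le C\,\Theta(\nu)^{-1}\big(\|U\|_{L^\infty(I,H^s)}+\|\mathcal S\|_{L^1(I,H^{s-1})}\big).$$
\end{lemma}

\begin{proof}
Denote by $E$ the bracket on the right, and by $U_\lambda$, $\lambda\in2^{\mathbb Z}$, the homogeneous dyadic blocks of $U$. Let $q=4$ if $N=2$, and $q=2$ otherwise. Let $\mu_\lambda=(\log(e+\lambda/\nu))^{1/2}$ if $N=3$, and $\mu_\lambda=1$ otherwise.

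We use Lemma~\ref{kernel} and the $TT^*$ argument, with the Hardy-Littlewood-Sobolev inequality if $N=2$ and Young's inequality if $N\ge3$. On any interval $J\subset I$ this gives
$$\|U_\lambda\|_{L^q(J,L^\infty)}\le C\mu_\lambda\lambda^{N/2-1/q}\big(\|U_\lambda\|_{L^\infty(J,L^2)}+\|\mathcal S_\lambda\|_{L^1(J,L^2)}\big).$$
For $\lambda\le1$ we take $J=I$, and get the bound $C\mu_\lambda\lambda^{N/2-1/q}E$. For $\lambda>1$ we cut $I$ into $\lambda$ intervals that carry equal parts of $\|\mathcal S_\lambda\|_{L^1(I,L^2)}$. On each of them the bracket is at most $C\lambda^{-s}E$. Adding the $q$-th powers, we get
$$\|U_\lambda\|_{L^q(I,L^\infty)}\le C\mu_\lambda\lambda^{N/2-s}E .$$
Since $s>1+N/2$, these bounds multiplied by $1+\lambda$ have a sum at most $C\mu_1E$. H\"older's inequality in time costs a factor $|I|^{1-1/q}\le\nu^{-\sigma_N}$, which completes the proof.
\end{proof}

\end{document}
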